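# Periodic solutions of planar systems with blow-up: a short proof from Brouwer's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cagnetta and Gidoni proved that a time-periodic planar system has a periodic solution under rotation hypotheses that allow finite-time blow-up. We give a one-page proof of their theorem, under the same hypotheses, using only continuous dependence and Brouwer's fixed point theorem for a disc. The Poincaré map, multiplied by an explicit cut-off, extends to a bounded continuous map of the whole plane, and every fixed point of that map gives a periodic solution. We also derive their Hamiltonian corollary briefly, and show that neither of the two hypotheses controlling blow-up can be dropped.

## 1. The theorem

Consider the system

$$\dot z=F(t,z),\qquad z\in\mathbb R^2. \tag{1}$$

Solutions are locally absolutely continuous and satisfy (1) almost everywhere. The hypotheses and their labels are those of [2].

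**(A1)** $F$ is $T$-periodic in $t$ and satisfies the Carathéodory conditions: it is measurable in $t$, it is continuous in $z$ for a.e. $t$, and on each set $[0,T]\times\{|z|\le R\}$ its norm is bounded by an integrable function of $t$.

**(A2)** Every Cauchy problem for (1) has a unique solution.

**(A3)** For each $s\in[0,T]$, the solution with $z(s)=0$ is defined on all of $[0,T]$.

Let $z_p$ be the maximal solution with $z_p(0)=p$. The Poincaré map $P(p)=z_p(T)$ has domain

$$\Omega=\{p\in\mathbb R^2: z_p \text{ is defined on } [0,T]\}.$$

For $p\notin\Omega$, the solution $z_p$ blows up at a time $\tau(p)\in(0,T]$. By (A3), it does not vanish on $[0,\tau(p))$.

Put $J(x,y)=(y,-x)$. The clockwise angular velocity and the rotation are

$$v(t,z)=\frac{\langle F(t,z),Jz\rangle}{|z|^2},\qquad \operatorname{rot}_t(p)=\frac1{2\pi}\int_0^t v(s,z_p(s))\,ds .$$

The rotation is defined when $z_p$ exists and does not vanish on $[0,t]$. As in [2], we set $\operatorname{rot}_T(p)=+\infty$ for $p\notin\Omega$.

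**(A4)** If $p\notin\Omega$, then $\operatorname{rot}_t(p)\to+\infty$ as $t\uparrow\tau(p)$.

**(A5)** $\operatorname{rot}_T(p)\to+\infty$ as $|p|\to\infty$.

**(A6)** The angular velocity is uniformly bounded below at infinity: there are $L,R>0$ such that $v(t,z)\ge -L$ for a.e. $t$ and all $|z|\ge R$.

**Theorem 1** (Cagnetta–Gidoni [2, Theorem 3.1]). *Under (A1)–(A6), system (1) has a $T$-periodic solution.*

## 2. Previous work and what is new

For superlinear second order equations whose solutions exist globally, periodic solutions were obtained by Fučík and Lovicar [5] and by Struwe [10]. Capietto, Mawhin and Zanolin [3] gave a continuation approach. For superlinear planar Hamiltonian systems, see Boscaggin [1].

Gidoni [6] treated second order equations with blow-up, assuming (A3). Cagnetta and Gidoni [2] extended his method to obtain Theorem 1. Theirs is the only earlier proof of Theorem 1 known to me.

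That proof rests on a rotational fixed point theorem [6, Theorem 1], which is deduced from the Poincaré–Bohl theorem for general bounded open sets (another proof is in [7]). To apply it, one must construct an open set on whose boundary the rotation is defined, finite and never an integer. The rotation is undefined on orbits through the origin and infinite on orbits that blow up. The construction in [2] therefore uses a family of compact sets with nested interiors, together with the joint continuity of an extended-valued rotation. Two open sets are then glued, and the boundary of their union is identified.

**The contribution of this note is a simpler proof of Theorem 1.** We replace the rotation by a function $h_T$ that is finite and continuous on all of $\Omega$, including the orbits through the origin. For a suitable integer $n$, we then apply Brouwer's theorem to the single map

$$p\longmapsto \max\bigl\{0,\min\{1,\;n+1-h_T(p)\}\bigr\}\,P(p),$$

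extended by zero. The table shows what this removes.

| In [2] | Here |
|---|---|
| Rotational fixed point theorem, via degree and a lift of the flow (§2.1) | Brouwer's theorem for a disc |
| A family of compact sets with nested interiors (§4.1) | One compact set |
| Joint continuity of the extended-valued rotation (§4.2) | One limit inequality, (6) |
| Construction of an open set and analysis of its boundary (§4.3) | Not needed |

No lemma of [2] or [6] is assumed. Several ideas are borrowed:

- The tube around the origin, and the use of (A4) together with (A6) near blow-up, come from [2, 6].
- Regularizing the winding integral near the origin, to get a functional that is integer-valued on large periodic solutions, is an idea of [3]. Precup [9] gave a degree-free version of the continuation principle of [3].
- Multiplying a map by a cut-off is the classical device in degree-free proofs of the Leray–Schauder alternative; see [8].

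Unlike the continuation method of [3], our argument never deforms the differential equation. This matters because (A3)–(A5) concern only the solutions of (1) itself.

Section 3 contains the whole proof. Sections 4 and 5 are complements. The example in Section 5 answers a question in [2, Remark 6.1].

## 3. Proof of Theorem 1

We use two textbook results.

- **Continuous dependence** [4, Ch. 1, §1]. Assume (A1) and (A2), and let $\zeta(\cdot\,;s,w)$ be the maximal solution with value $w$ at time $s$. Then $\zeta(t;s,w)$ is defined on an open set of triples $(t,s,w)$ and is continuous there. In particular, $\Omega$ is open and $P$ is continuous.
- **Brouwer's theorem.** A continuous map of a closed disc into itself has a fixed point. Hence so does every bounded continuous map $\mathbb R^2\to\mathbb R^2$.

Recall also that $2\pi\operatorname{rot}_t(p)$ is the increment of the clockwise polar angle of $z_p$. Thus, if $p\in\Omega$ and $z_p$ does not vanish on $[0,T]$,

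$$P(p)\text{ is a positive multiple of }p\quad\Longrightarrow\quad \operatorname{rot}_T(p)\in\mathbb Z. \tag{2}$$

### Step 1. A regularized rotation

The pairs $(s,w)$ for which $\zeta(\cdot\,;s,w)$ is defined at both $0$ and $T$ form an open set. By (A3), this set contains the compact segment $[0,T]\times\{0\}$. So it contains $[0,T]\times\{|w|\le\delta\}$ for some $\delta>0$. Therefore

$$K=\{\zeta(0;s,w): 0\le s\le T,\ |w|\le\delta\}$$

is compact, and $0\in K\subset\Omega$. If $p\notin K$, then $|z_p(t)|>\delta$ for every $t\in[0,T]$ at which $z_p$ is defined.

Whenever $z_p$ is defined on $[0,t]\subset[0,T]$, set

$$h_t(p)=\int_0^t\omega(s,z_p(s))\,ds,\qquad \omega(s,z)=\frac{\langle F(s,z),Jz\rangle}{2\pi\max\{|z|,\delta\}^2}.$$

Since $|\omega|\le |F|/(2\pi\delta)$, continuous dependence and dominated convergence show that each $h_t$ is continuous on its open domain. By the choice of $K$,

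$$h_t(p)=\operatorname{rot}_t(p)\quad\text{whenever $p\notin K$ and $h_t(p)$ is defined}. \tag{3}$$

By (A6) for large $|z|$, and by (A1) for the remaining $z$, there is a nonnegative $a\in L^1(0,T)$ such that

$$\omega(s,z)\ge -a(s)\quad\text{for a.e. }s\in[0,T]\text{ and all }z\in\mathbb R^2. \tag{4}$$

### Step 2. A compact sublevel set

Fix an integer $n\ge\max_K h_T$ and put

$$C=\{p\in\Omega: h_T(p)\le n+1\}. \tag{5}$$

Then $K\subset C$, and $C$ is bounded by (3) and (A5).

To see that $C$ is closed, let $p_j\in C$ and $p_j\to p$. If $z_p$ is defined on $[0,t]\subset[0,T]$, then (4) gives

$$h_t(p)=\lim_{j\to\infty}h_t(p_j)\le \sup_j h_T(p_j)+\int_t^T a\le n+1+\int_t^T a. \tag{6}$$

If $p\notin\Omega$, then $p\notin K$, so (3) and (6) bound $\operatorname{rot}_t(p)$ from above for $t<\tau(p)$. This contradicts (A4). Hence $p\in\Omega$, and (6) with $t=T$ gives $p\in C$. Thus $C$ is compact.

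### Step 3. Brouwer's theorem

For $p\in\Omega$, let $\lambda(p)=\max\{0,\min\{1,\,n+1-h_T(p)\}\}$. Define

$$Q(p)=\begin{cases}\lambda(p)P(p), & p\in\Omega,\\ 0, & p\notin\Omega.\end{cases}$$

The map $Q$ is continuous on $\Omega$ and vanishes on $\mathbb R^2\setminus C$. These two open sets cover the plane, so $Q$ is continuous with compact support. By Brouwer's theorem, it has a fixed point $p$.

We have $p\in\Omega$, since otherwise $p=Q(p)=0$, which lies in $\Omega$. Hence

$$p=\lambda(p)P(p).$$

Suppose that $\lambda(p)<1$. Then $h_T(p)>n$, so $p\notin K$. In particular $p\ne0$, which forces $\lambda(p)>0$, that is, $h_T(p)<n+1$. By (3),

$$n<\operatorname{rot}_T(p)<n+1 .$$

But $P(p)=p/\lambda(p)$ is a positive multiple of $p$, which contradicts (2).

Therefore $\lambda(p)=1$ and $z_p(T)=p$. Since $F$ is $T$-periodic in $t$, the periodic extension of $z_p|_{[0,T]}$ solves (1). ∎

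## 4. The Hamiltonian case

For completeness we also prove the application to superquadratic Hamiltonians, [2, Theorem 5.1]. Its hypotheses are written here in Cartesian coordinates.

**Corollary 2.** *Let $H(t,z)$ be $C^1$ in $z$, and let $F=J\nabla_zH$ satisfy (A1)–(A3). Suppose there are $R,c,m>0$, $\gamma\ge1$ and $k\in(0,\frac12)$ such that, for a.e. $t$ and all $|z|\ge R$,*

$$v(t,z)\ge c\,|\langle F(t,z),z\rangle|^\gamma, \tag{H1}$$

$$m\le H(t,z)\le k\,\langle\nabla_zH(t,z),z\rangle. \tag{H2}$$

*Then (1) has a $T$-periodic solution.*

*Proof.* By (H2), for each unit vector $\xi$ the function $r^{-1/k}H(t,r\xi)$ is nondecreasing for $r\ge R$. Hence, for a.e. $t$ and all $|z|\ge R$,

$$v(t,z)=\frac{\langle\nabla_zH,z\rangle}{|z|^2}\ge\frac{H}{k|z|^2}\ge\frac{m}{kR^{1/k}}\,|z|^{1/k-2}.$$

So $v\to+\infty$ uniformly as $|z|\to\infty$, and (A6) holds.

Take $\delta$ and $K$ from Step 1; their construction used only (A1)–(A3). There is a nonnegative $b\in L^1(0,T)$ such that

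$$v(t,z)\ge c\,|\langle F(t,z),z\rangle|-b(t)\qquad\text{for }|z|\ge\delta .$$

For $|z|\ge R$, this follows from (H1) and the inequality $u^\gamma\ge u-1$ for $u\ge0$. For $\delta\le|z|\le R$, it follows from (A1).

Let $p\notin K$ and $\rho=|z_p|^2/2$. Integrating along $z_p$, for $t\le T$ in its interval of existence, gives

$$2\pi\operatorname{rot}_t(p)\ge c\int_0^t|\dot\rho|\,ds-\|b\|_{L^1}. \tag{7}$$

If $z_p$ blows up, then $\rho$ is unbounded and the right side tends to $+\infty$. This proves (A4).

Given $M>0$, choose $S$ such that $v\ge M$ for $|z|\ge S$, and let $p\in\Omega\setminus K$. If $|z_p|\ge S$ throughout $[0,T]$, then $2\pi\operatorname{rot}_T(p)\ge MT$. Otherwise (7) gives

$$2\pi\operatorname{rot}_T(p)\ge \tfrac c2\bigl(|p|^2-S^2\bigr)-\|b\|_{L^1},$$

which exceeds $MT$ when $|p|$ is large. This proves (A5), and Theorem 1 applies. ∎

## 5. Neither (A4) nor (A6) can be dropped

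Hypotheses (A4) and (A6) served only to show that the set $C$ in (5) is closed. Whether (A4) can be removed from Theorem 1 is left open in [2, Remark 6.1].

**Proposition 3.** *Theorem 1 becomes false if either (A4) or (A6) is omitted.*

*Proof.* Let $T=4$, $e=(\frac12,0)$ and $\beta\in\{0,1\}$. Define $F$, periodically in $t$, by

$$F(t,z)=\begin{cases}|z|^2Jz, & 0\le t<1,\\ |z|^2(z+\beta Jz), & 1\le t<2,\\ -|z|^2(z+\beta Jz), & 2\le t<3,\\ e, & 3\le t<4.\end{cases}$$

This field is piecewise constant in $t$ and polynomial in $z$, so (A1) and (A2) hold.

The first phase rotates $p$ clockwise through the angle $|p|^2$. In the second phase, $r=|z|$ satisfies $\dot r=r^3$, so

$$r(t)^2=\frac{|p|^2}{1-2|p|^2(t-1)}.$$

The solution thus reaches time $2$ exactly when $|p|^2<\frac12$. In that case the third phase retraces the second, and $z_p(3)=z_p(1)$. Hence

$$\Omega=\{|p|^2<\tfrac12\},\qquad P(p)=z_p(1)+e .$$

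For $p\in\Omega$ we have $|z_p(1)-p|\le|p|^3<\frac12=|e|$. So $P$ has no fixed point, and there is no $T$-periodic solution.

To check (A3), consider the solution that vanishes at time $s$. If $0\le s\le3$, it is $z_p$ with $p=0\in\Omega$. If $3\le s\le4$, its value at time $3$ is $-(s-3)e\in\Omega$. The map $p\mapsto z_p(3)$ sends $\Omega$ onto itself, so this solution is again some $z_p$ with $p\in\Omega$.

Condition (A5) holds because $\Omega$ is bounded. Large solutions also do rotate many times: each makes at least $|p|^2/(2\pi)$ turns before it blows up.

In the four phases, $v$ equals $|z|^2$, $\beta|z|^2$, $-\beta|z|^2$ and $O(1/|z|)$, respectively.

- If $\beta=0$, then (A6) holds. All hypotheses except (A4) are satisfied.
- If $\beta=1$, then $v=\dot r/r$ in the second phase. There $2\pi\operatorname{rot}_t(p)=|p|^2+\log(r(t)/|p|)$, which tends to $+\infty$ at blow-up. All hypotheses except (A6) are satisfied. ∎

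These systems are not Hamiltonian, so they do not decide whether (H1) can be removed from Corollary 2.
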